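\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bE}{\mathbf E}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fl}{\mathfrak l}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
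\newcommand{\eps}{\varepsilon}
\newcommand{\RU}{\mathrm U}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\wot}{\widehat\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\renewcommand{\Re}{\mathrm{Re}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defin}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\begin{document}

\title[Branching for quaternionic unitary groups]{The local Gan--Gross--Prasad problem for real quaternionic unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{branching problem, quaternionic unitary group, discrete series, multiplicity formula}
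\subjclass[2020]{Primary 22E46; Secondary 22E45, 17B37}

\begin{abstract}
We compute the branching multiplicities of the pairs $(\Sp(p+1,q),\Sp(p,q))$ and $(\SO^*(2n+2),\SO^*(2n))$ for all standard modules, and hence for all tempered representations. They are given by a sign condition and a product formula, which for compact groups is the rule of Zhelobenko and Lepowsky.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local Gan--Gross--Prasad conjecture \cite{GGP} describes the restriction of representations from an orthogonal or unitary group to the stabilizer of an anisotropic vector. The multiplicities there are $0$ or $1$. Over $\BR$ the conjecture is now a theorem; see \cite{He}\cite{Xue}\cite{Chen} and the references in these papers. The same restriction problem can be posed for Hermitian and skew-Hermitian spaces over the quaternions $\BH$. The multiplicities are then finite but unbounded \cite{KO}, and the conjecture makes no prediction for them. This paper computes them for all standard modules.

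The symmetric pairs with finite branching multiplicities were classified by T.~Kobayashi and T.~Matsuki \cite{KM}, and the determination of these multiplicities belongs to Stage B of Kobayashi's program \cite{Ko15}. If one sets aside the multiplicity-one pairs and the pairs whose subgroup is compact or the whole group, only three families of unbounded real rank remain. One comes from $\GL_n(\BH)$. The other two are treated here.

The setting is as follows. Let $V$ be a Hermitian or skew-Hermitian space over $\BH$, and let $V=W\perp e\BH$. Put $G=\RU(V)$, $G'=\RU(W)$ and $L=\RU(e\BH)$. Thus $(G,G',L)$ is
\[
(\Sp(p+1,q),\ \Sp(p,q),\ \Sp(1))\quad\text{or}\quad(\SO^*(2n+2),\ \SO^*(2n),\ \RU(1)).
\]
For Casselman--Wallach representations $\pi$ of $G$ and $\pi'$ of $G'$, the \textit{multiplicity space}
\[
M(\pi,\pi'):=\Hom_{G'}(\pi\wot\pi',\BC)^*
\]
is a finite-dimensional representation of $L$. We denote its character by $m(\pi,\pi')$. Characters of $L$ are written as Laurent polynomials in $z\in\RU(1)\subset L$, so that the multiplicity is the value at $z=1$. We put
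\[
[a]=\frac{z^a-z^{-a}}{z-z^{-1}}.
\]

\begin{problem}\label{prob}
Determine $m(\pi,\pi')$ for irreducible tempered representations $\pi,\pi'$, and more generally for standard modules.
\end{problem}

For the compact pair $(\Sp(n+1),\Sp(n))$, the answer is due to D.~Zhelobenko \cite{Zh} and J.~Lepowsky \cite{Le}. Its form as a tensor product appears in the work of A.~Molev \cite{Mo} and of N.~Wallach and O.~Yacobi \cite{WY}.

For noncompact groups, J.~Frahm \cite{Fr} found the multiplicities of spherical principal series with parameters in general position. Frahm and C.~Weiske \cite{FW} treated all spherical principal series in real rank one. For discrete series, there are branching formulas under the hypothesis that the restriction is admissible \cite{GW}\cite{DV}\cite{OV}. To our knowledge, Problem \ref{prob} has remained open for general discrete series.

A standard module of $G$ has the form $\sigma_1\times\cdots\times\sigma_r\rtimes\pi(\lambda,\eps)$. Here the $\sigma_i$ are irreducible representations of $\BH^\times$, and $\pi(\lambda,\eps)$ is a discrete series or a limit of discrete series. The latter is given by integers $\lambda_1\geqslant\lambda_2\geqslant\cdots\geqslant0$ and a sign $\eps_i$ for each $\lambda_i$ (Section \ref{sec:std}). We write $\ch\sigma$ for the character of the restriction of $\sigma$ to $L\subset\BH^\times$.

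Our main theorem solves Problem \ref{prob}.

\begin{thm}\label{thm:main}
Let
\[
\pi=\sigma_1\times\cdots\times\sigma_r\rtimes\pi(\lambda,\eps^V),\qquad
\pi'=\sigma'_1\times\cdots\times\sigma'_{r'}\rtimes\pi(\mu,\eps^W)^\vee
\]
be standard modules of $G$ and $G'$, possibly reducible. Merge $\lambda$ and $\mu$ into a sequence $x_1\geqslant\cdots\geqslant x_{2l+1}$, keeping the order within each of them. Let $\eps_k$ be the sign that comes with $x_k$. Put $h_k=\eps_k$ if $x_k$ comes from $\lambda$, and $h_k=-\eps_k$ if it comes from $\mu$. Then
\[
m(\pi,\pi')=F\cdot\prod_{i=1}^r\ch\sigma_i\prod_{j=1}^{r'}\ch\sigma'_j,
\]
where $F$ is given as follows.
\begin{enumerate}
\item (Hermitian case) If $h_{2i}=-h_{2i+1}$ for $1\leqslant i\leqslant l$, then
\[
F=[x_{2l+1}]\prod_{i=1}^l[x_{2i-1}-\eps_{2i-1}\eps_{2i}x_{2i}].
\]
Otherwise $F=0$.
\item (Skew-Hermitian case) If $h_{2i-1}=-h_{2i}$ for $1\leqslant i\leqslant l$, then
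\[
F=z^{\eps_1x_1}\prod_{i=1}^l[x_{2i}-\eps_{2i}\eps_{2i+1}x_{2i+1}].
\]
Otherwise $F=0$.
\end{enumerate}
\end{thm}

For example, take the discrete series of $\Sp(2,1)$ with $\lambda=(9,6,2)$ and signs $(+,-,+)$, and that of $\Sp(1,1)$ with $\mu=(7,4)$ and signs $(-,+)$. The character is $[16][10][2]$, so the multiplicity is $320$.

The theorem also gives the discrete spectrum of a unitary restriction, with no admissibility hypothesis.

\begin{cor}\label{cor:L2}
Let $\pi$ and $\tau$ be discrete series of $G$ and $G'$. The multiplicity space of $\tau$ in the Hilbert space restriction $\pi|_{G'}$ is isomorphic to $M(\pi,\tau^\vee)$ as a representation of $L$.
\end{cor}

For the Langlands quotient of a reducible standard module, Theorem \ref{thm:main} gives an upper bound only.

The proof has two parts. The first is a reduction to limits of discrete series. It uses the method of C.~M\oe glin and J.-L.~Waldspurger \cite{MW}, in the Archimedean form due to C.~Chen \cite[\S5]{Chen}. In this method a comparison of exponents removes the closed orbit, analytic continuation extends functionals from the open orbit, and the two groups exchange roles. We need to continue a whole space of functionals, and we do so by a shift operator in the manner of D.~Vogan and Wallach \cite{VW}.

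The second part treats limits of discrete series by difference equations in $(\lambda,\mu)$. Tensoring with the standard representation produces a rational matrix function $\Gamma(u)$ on $M(\pi,\pi')\otimes\BC^2$, and $\Gamma(u)\Gamma(-u)$ is an explicit scalar. A comparison of kernels gives equations of second order. For discrete series $\Gamma(u)$ is Hermitian, and a comparison of signatures gives equations of first order together with the sign condition. The remaining constants are found on the walls, by induction on $\dim V$.

The matrix $\Gamma(u)$ belongs to the centralizer construction of twisted Yangians \cite{MO}, which underlies Molev's treatment of the compact case. For multiplicity-one pairs, translation by the standard representation was applied to branching by M.~Harris, Kobayashi and B.~Speh; see \cite{Ko26} and the references there.

\textit{Organization.} Section \ref{sec:setup} fixes the parametrization of representations and records the combinatorial properties of $F$. Section \ref{sec:red} reduces Theorem \ref{thm:main} to the basic case of two limits of discrete series. The difference equations are established in Section \ref{sec:diff} and solved in Section \ref{sec:basic}.

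\section{The branching problem}\label{sec:setup}

In this section, we set up notation that covers the two cases at once.

\subsection{Relevant pairs}

Write $\BH=\BC\oplus j\BC$. Put $(\delta,\theta)=(1,-1)$ in the Hermitian case and $(\delta,\theta)=(i,1)$ in the skew-Hermitian case. A \textit{space} is a finite-dimensional right $\BH$-module $V$ with a non-degenerate form such that
\[
\langle va,v'b\rangle=\bar a\langle v,v'\rangle b,\qquad\langle v',v\rangle=-\theta\overline{\langle v,v'\rangle}.
\]
Its isometry group $\RU(V)$ is connected. We write $V^-$ for $V$ with the opposite form.

A pair $(V,W)$ is \textit{relevant} if $V=W\perp e\BH$ with $\langle e,e\rangle=\delta$. We identify $L$ with $\{a\in\BH:\bar a\delta a=\delta\}$, acting by $e\mapsto ea$. The group $G'$ has an open orbit on the product of the real flag manifolds of $G$ and $G'$ (see the proof of Lemma \ref{lem:L2}). Therefore $M(\pi,\pi')$ is finite-dimensional, by \cite[Theorem C]{KO}.

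Let $\bV=\bW\oplus\bE$ be the complex vector spaces underlying $V=W\oplus e\BH$. The formula $\langle v,v'\rangle=\delta(v,v')+j\,b(v,v')$ defines a Hermitian form $(\ ,\ )$ and a bilinear form $b$ on $\bV$. We have $b(v',v)=\theta b(v,v')$, and $\Fg_\BC$ is the Lie algebra of $b$. In the basis $e,ej$ of $\bE$, the element $z\in L$ acts by $\mathrm{diag}(z,z^{-1})$, and $(\ ,\ )$ has the matrix
\[
J=\mathrm{diag}(1,-\theta).
\]

\subsection{Standard modules}\label{sec:std}

Let $v_1,\dots,v_n$ be an orthogonal basis of a space $V$, with $\langle v_k,v_k\rangle=\eps_k\delta$ and $\eps_k=\pm1$. In the Hermitian case the number of signs $+$ is fixed by $V$. In the skew-Hermitian case every sequence $\eps$ occurs.

The maps $v_k\mapsto v_kt_k$ with $t_k\in\RU(1)$ form a compact Cartan subgroup. Let $\omega_k$ be the weight of $v_k$ in $\bV$. Then $v_kj$ has weight $-\omega_k$, and
\begin{equation}\label{eq:signs}
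(v_k,v_k)=\eps_k,\qquad(v_kj,v_kj)=-\theta\eps_k.
\end{equation}
We take as positive roots the $\omega_k\pm\omega_{k'}$ with $k<k'$, together with the $2\omega_k$ in the Hermitian case. For integers $\lambda_1\geqslant\cdots\geqslant\lambda_n\geqslant0$, let $\pi(\lambda,\eps)$ be the limit of discrete series attached to this positive system and the Harish-Chandra parameter $\sum\lambda_k\omega_k$. We count discrete series among the limits. The representation is zero if $\lambda$ is orthogonal to a compact simple root, and irreducible otherwise.

We use the following facts from \cite[Chapter XII]{Kn}.
\begin{enumerate}
\item[(L1)] We have $\pi(\lambda,\eps)^\vee=\pi(\lambda,-\theta\eps)$. Replacing $V$ by $V^-$ replaces $\eps$ by $-\eps$. If $\lambda_n=0$, then $\pi(\lambda,\eps)$ is zero in the Hermitian case, and independent of $\eps_n$ in the skew-Hermitian case.
\item[(L2)] (Coherent continuation) Suppose $\lambda_k$ occurs only once among $\pm\lambda_1,\dots,\pm\lambda_n$. Then the summand of $\pi(\lambda,\eps)\otimes\bV$ with generalized infinitesimal character $\lambda\pm\omega_k$ is $\pi(\lambda\pm\omega_k,\eps)$.
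\item[(L3)] (Hecht--Schmid identity) Suppose $\lambda_k=\lambda_{k+1}=a>0$ and $\eps_k=-\eps_{k+1}$. Let $\eps'$ be obtained by exchanging these two signs, and $(\hat\lambda,\hat\eps)$ by deleting the two entries. Then
\[
\pi(\lambda,\eps)\oplus\pi(\lambda,\eps')\simeq\sigma_{(2a)}\rtimes\pi(\hat\lambda,\hat\eps).
\]
Here $\sigma_{(2a)}$ is the irreducible representation of $\BH^\times/\BR_{>0}$ of dimension $2a$, so that $\ch\sigma_{(2a)}=[2a]$.
\end{enumerate}
The symbols $\times$ and $\rtimes$ denote normalized smooth parabolic induction.

An irreducible representation $\sigma$ of $\BH^\times$ is finite-dimensional, and $t>0$ acts on it by a scalar $t^s$. We call $s$ its \textit{parameter} and put $\mathsf e(\sigma)=\Re(s)$.

\begin{defin}
A standard module is a representation
\[
\pi=\sigma_1\times\cdots\times\sigma_r\rtimes\pi(\lambda,\eps),\qquad\mathsf e(\sigma_1)\geqslant\cdots\geqslant\mathsf e(\sigma_r)\geqslant0.
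\]
We put $\mathsf e(\pi)=\mathsf e(\sigma_1)$, and $\mathsf e(\pi)=0$ if $r=0$.
\end{defin}

Every irreducible tempered representation is a standard module with $\mathsf e(\pi)=0$. Every irreducible representation is a quotient of a standard module. See \cite[Chapter XIV]{Kn}.

\subsection{The formula}

A \textit{word} $w$ of odd length $N$ is a sequence of \textit{letters} $(c_k,\eps_k)\in\{\pm1\}^2$. We call $c_k$ the \textit{colour}, $\eps_k$ the \textit{sign}, and $h_k=c_k\eps_k$ the \textit{step} of the letter. Letters of colour $+1$ are \textit{$V$-letters}, and the others are \textit{$W$-letters}. Put
\[
\CC=\{x\in\BZ^N:x_1\geqslant\cdots\geqslant x_N\geqslant0\}.
\]
The merged sequence of Theorem \ref{thm:main} is a pair $(w,x)$ with $x\in\CC$, in which the $V$-letters come from $\lambda$.

A pair $(k,k+1)$ of adjacent positions is a \textit{block} if $k$ is even in the Hermitian case, or odd in the skew-Hermitian case. The other adjacent pairs are \textit{couples}. A word is \textit{admissible} if the two steps in each block are opposite.

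For a couple $(k,k+1)$ put $t_k=x_k-\eps_k\eps_{k+1}x_{k+1}$. Exactly one position lies in no couple. It is $N$ in the Hermitian case and $1$ in the skew-Hermitian case. For admissible $w$ we set, in the two cases respectively,
\[
F_w(x)=[x_N]\prod_{\text{couples}}[t_k],\qquad F_w(x)=z^{\eps_1x_1}\prod_{\text{couples}}[t_k].
\]
For other $w$ we set $F_w=0$. This is the factor $F$ of Theorem \ref{thm:main}.

\begin{lem}\label{lem:F}
Let $w'$ be obtained from $w$ by exchanging the letters at $k$ and $k+1$. In (1) and (2), assume $x_k=x_{k+1}=a$.
\begin{enumerate}
\item If the two letters have different colours, then $F_w(x)=F_{w'}(x)$.
\item If they have the same colour and opposite signs, then
\[
F_w(x)+F_{w'}(x)=[2a]F_{\hat w}(\hat x),
\]
where the hat denotes deletion of the two positions.
\item $F_w$ is unchanged if every letter $(c,\eps)$ is replaced by $(-c,\theta\eps)$.
\end{enumerate}
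\end{lem}

\begin{proof}
(1) An exchange within a block preserves admissibility. If $w$ is admissible, the two signs are then equal, so $F_w=F_{w'}$. For a couple with equal signs we have $t_k=0$, and both sides vanish. For a couple with opposite signs the steps are equal, so neither admissibility nor $t_k$ changes.

(2) Suppose $(k,k+1)$ is a couple, so that $t_k=2a$. If $\hat w$ is admissible, then exactly one of $w,w'$ is. Otherwise neither is. This gives the identity. Suppose $(k,k+1)$ is a block. Then $w,w',\hat w$ are all admissible or all inadmissible, and we use
\begin{align*}
[b-a][a+d]+[b+a][a-d]&=[2a][b-d],\\
z^a[a+d]+z^{-a}[a-d]&=[2a]z^d.
\end{align*}
For $k>1$, apply the first identity with $b=x_{k-1}$ and $d=\eps_{k-1}\eps_{k+2}x_{k+2}$, taking $d=0$ if $k+1=N$. For $k=1$, apply the second with $d=\eps_3x_3$.

(3) This is immediate from the definition.
\end{proof}

Part (1) shows that $F$ does not depend on the way ties are broken in the merging. By (L1), the substitution in (3) is the effect of exchanging the two representations and negating both forms.

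\section{Reduction to the basic case}\label{sec:red}

In this section, we deduce Theorem \ref{thm:main} from the next two statements, and then prove the first of them.

Let $(V,W)$ be relevant with $V$ isotropic. Then $W=V_0\perp e'\BH$ with $\langle e',e'\rangle=-\delta$. The pair $(W^-,V_0^-)$ is again relevant. The stabilizer $P\subset G$ of the isotropic line spanned by $\xi=e+e'$ has Levi subgroup $\BH^\times\times G_0$, where $G_0=\RU(V_0)$.

\begin{pro}[Reduction formula]\label{pro:red}
Let $\sigma$ be an irreducible representation of $\BH^\times$ with parameter $s$. Let $\pi_0$ be a Casselman--Wallach representation of $G_0$, and let $\pi'$ be a standard module of $G'$. Suppose that $\mathsf e(\sigma)\geqslant\mathsf e(\pi')$, or that $s$ lies outside a certain countable set depending on $\pi'$. Then
\[
m(\sigma\rtimes\pi_0,\pi')=\ch\sigma\cdot m(\pi',\pi_0),
\]
where the right side refers to $(W^-,V_0^-)$.
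\end{pro}

\begin{thm}[Basic case]\label{thm:basic}
Theorem \ref{thm:main} holds when $r=r'=0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{pro:red} and Theorem \ref{thm:basic}]
By Lemma \ref{lem:F}(3), the right side of Theorem \ref{thm:main} also satisfies the reduction formula. Moreover, every relevant pair occurs as $(W^-,V_0^-)$ for a larger one. We may therefore use the formula in both directions.

We first remove the factors $\sigma_i,\sigma'_j$ with positive exponent, by induction on their number. If $\mathsf e(\pi)>0$ and $\mathsf e(\pi)\geqslant\mathsf e(\pi')$, the reduction formula removes $\sigma_1$. Suppose $\mathsf e(\pi')>\mathsf e(\pi)$. For a unitary character $\chi=|\cdot|^{it}$ of $\BH^\times$ in general position, we have
\[
m(\pi,\pi')=m(\chi\rtimes\pi',\pi).
\]
Each $\chi\times\sigma'_j$ is then irreducible, hence isomorphic to $\sigma'_j\times\chi$. So $\chi\rtimes\pi'$ is a standard module with first factor $\sigma'_1$, and this factor can be removed.

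We may now assume that all the factors are unitary, so their order is irrelevant. Removing a factor from the representation of the larger group lowers $\dim V$. We may thus assume $r=0$, and we argue by induction on $r'$. The case $r'=0$ is Theorem \ref{thm:basic}.

Let $r'>0$, put $\pi'_0=\pi(\mu,\eps^W)^\vee$, and choose an integer $a>x_1$. Apply the reduction formula to $(\sigma_{(2a)}\rtimes\pi',\pi)$, once with $\sigma_{(2a)}$ and once with $\sigma'_1$. This gives
\[
[2a]\,m(\pi,\pi')=\ch\sigma'_1\cdot m(\pi,\sigma'_2\times\cdots\times\sigma'_{r'}\times\sigma_{(2a)}\rtimes\pi'_0).
\]
By (L3), $\sigma_{(2a)}\rtimes\pi'_0$ is a sum of two limits of discrete series. By induction and Lemma \ref{lem:F}(2), the right side equals $[2a]F\prod_j\ch\sigma'_j$. We cancel $[2a]$.
\end{proof}

\subsection{Reduction formula: first inequality}

Fix the restriction of $\sigma$ to $\Sp(1)$ and let $s$ vary. Put $I(s)=\sigma\rtimes\pi_0$. Let $H\in\Fg$ act by $\pm1$ on $e\pm e'$ and by $0$ on $V_0$. Write $\Fp=\Fm+\BR H+\Fn$ and $\rho=\frac12\tr(\mathrm{ad}\,H|_\Fn)$.

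The manifold $P\backslash G$ consists of the isotropic lines of $V$. A line not contained in $W$ has a unique generator $e+v$ with $v\in W$, and then $\langle v,v\rangle=-\delta$. By Witt's theorem these lines form one open $G'$-orbit. The stabilizer of $\xi\BH$ in $G'\times L$ is $G_0\times L$, where $L$ now acts on both $e$ and $e'$. It lies in the Levi subgroup, with $L\subset\BH^\times$.

Restrict a functional to the sections with compact support in the open orbit. By Frobenius reciprocity we get an $L$-map
\[
\mathrm{res}:\Hom_{G'}(I(s)\wot\pi',\BC)\longrightarrow\CB:=\Hom_{G_0}(\sigma\otimes\pi_0\wot\pi',\BC).
\]
The space $\CB$ does not depend on $s$, and $\CB^*$ has character $\ch\sigma\cdot m(\pi',\pi_0)$.

\begin{lem}\label{lem:upper}
Under either hypothesis of Proposition \ref{pro:red}, the map $\mathrm{res}$ is injective.
\end{lem}

\begin{proof}
We argue as in \cite[\S5.3]{Chen}. If $W$ is anisotropic, there is no other orbit. Otherwise the complement of the open orbit is the compact orbit $P'\backslash G'$ of isotropic lines in $W$. Define $H',\Fn',\rho'$ for $P'$ as above. Then $\rho-\rho'=2$. The orbit is cut out transversally by the equation $\langle e,v\rangle=0$. So $H'$ acts by $1$ on its conormal space $\mathcal N$, and $\Fn'$ acts trivially.

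An element of the kernel of $\mathrm{res}$ is supported on this orbit and has finite transversal order. Suppose it is nonzero. By the filtration by order of vanishing \cite[Propositions 8.2, 8.3]{CS}, there is for some $k\geqslant0$ a nonzero invariant functional on
\[
\Ind_{P'}^{G'}\bigl(\sigma|\cdot|^2\otimes\Sym^k\mathcal N_\BC\otimes\pi_0\bigr)\wot\pi'.
\]
On the inducing representation $\Fn'$ acts trivially and $H'$ acts by $s+2+k$. By Frobenius reciprocity, $-(s+2+k)$ is then an eigenvalue of $H'-\rho'$ on the $\Fn'$-coinvariants of the Harish-Chandra module of $\pi'$.

There are only finitely many such eigenvalues, which settles the case of the second hypothesis. The $K$-finite matrix coefficients of a standard module are dominated by the spherical function attached to the real part of its parameter. On $\exp(tH')$ they are therefore bounded by a polynomial times $e^{(\mathsf e(\pi')-\rho')|t|}$. By \cite{CM}, all the eigenvalues have real part at least $-\mathsf e(\pi')$. This excludes $-(s+2+k)$ when $\Re(s)\geqslant\mathsf e(\pi')$.
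\end{proof}

\subsection{Reduction formula: second inequality}

The following lemma completes the proof of Proposition \ref{pro:red}.

\begin{lem}
For every $s_0\in\BC$, we have $\dim\Hom_{G'}(I(s_0)\wot\pi',\BC)\geqslant\dim\CB$.
\end{lem}

\begin{proof}
Realize all $I(s)$ on one space, by restriction to a maximal compact subgroup. For $b\in\CB$ put
\[
\ell_s(b)(\varphi\otimes v')=\int_{G_0\backslash G'}b(\varphi(g)\otimes gv')\,dg.
\]
The parameter enters the integrand through the factor $\|g^{-1}\xi\|^{-s}$. The function $\|g^{-1}\xi\|$ is comparable to the Euclidean norm on the quadric $G_0\backslash G'$, and $\pi_0,\pi'$ have moderate growth. Hence the integral converges for $\Re(s)\gg0$ and is holomorphic there. It satisfies $\mathrm{res}\,\ell_s(b)=b$.

We construct a shift operator. Let $\CF=(V\otimes_\BR V)_\BC$. It is graded by the eigenvalues $-2,\dots,2$ of $H$. The vector $\phi_0=\sum_{a\in\{1,i,j,ij\}}ea\otimes ea$ is fixed by $G'\times L$. The Euclidean form on $\xi\BH$ gives a $P$-map $\mathrm{pr}:\CF_2\to|\cdot|^2$, which is nonzero on the top component of $\phi_0$.

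Identify $I(s)\otimes\CF$ with $\Ind_P^G(\sigma\otimes\pi_0\otimes\CF)$. It is filtered by the representations induced from $\sigma\otimes\pi_0\otimes\CF_{\geqslant k}$. On the $k$-th graded piece the Casimir element $C$ acts by $c(s+k)^2+C_k$. Here $c>0$, and $C_k$ is an endomorphism of the finite-length module $\sigma\otimes\pi_0\otimes\CF_k$ that does not depend on $s$. Choose monic polynomials $q_k$ with $q_k(C_k)=0$. Then
\[
D(s)\varphi=\mathrm{pr}\Bigl(\prod_{k<2}q_k\bigl(C-c(s+k)^2\bigr)(\varphi\otimes\phi_0)\Bigr)
\]
defines a continuous $G'\times L$-map $I(s)\to I(s+2)$, which is polynomial in $s$.

We compute $D(s)$ on the open orbit. Let $\iota$ be the conjugation by the reflection in $W$. It exchanges $\Fn$ and the opposite nilradical $\bar\Fn$. For $Y\in\bar\Fn$ we have $Y+\iota Y\in\Fg'+\Fl$, and also $\Fl\subset\Fg'+\Fm$. Thus
\[
\bar\Fn\subset\Fg'+\Fm+\Fn.
\]
Let $C$ act on a section $\Phi$ by left derivatives, applying those from $\Fn$ first. Derivatives along $\Fm+\Fn$ act through the inducing representation and do not involve $s$. By the inclusion above,
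\[
(C\Phi)|_{G'}=(cs^2+2csH_\CF+C^\circ)(\Phi|_{G'}),
\]
where $H_\CF$ is the action of $H$ on $\CF$, and $C^\circ$ is a differential operator on $G'$ independent of $s$. So on the open orbit $C-c(s+k)^2$ has degree one in $s$, with leading coefficient $2c(H_\CF-k)$. It follows that $D(s)$ restricts there to a $G'$-invariant differential operator whose leading coefficient in $s$ is a nonzero scalar.

The transpose of this operator is a polynomial $R(s)\in\End(\CB)[s]$ with invertible leading coefficient. For $\Re(s)\gg0$, Lemma \ref{lem:upper} gives
\[
\ell_s(b)=\ell_{s+2}(R(s)^{-1}b)\circ D(s).
\]
This identity continues $\ell_s(b)$ meromorphically to $\BC$.

We finish with the usual regularization; compare \cite[Lemma 11.10]{KS}. Let $\CO$ be the ring of holomorphic germs at $s_0$. Let $\Lambda$ be the module of meromorphic germs $b(s)$ with values in $\CB$ such that $\ell_s(b(s))$ is holomorphic. Applying $\mathrm{res}$ shows that $\Lambda\subset\CB\otimes\CO$. Also, $\Lambda$ contains $(s-s_0)^k\CB\otimes\CO$ for large $k$. So $\Lambda$ is free of rank $\dim\CB$. Evaluation at $s_0$ embeds $\Lambda/(s-s_0)\Lambda$ in $\Hom_{G'}(I(s_0)\wot\pi',\BC)$.
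\end{proof}

\section{Difference equations}\label{sec:diff}

In this section, $(V,W)$ is a relevant pair with $\dim_\BH W=n$, and $N=2n+1$. We consider the words $w$ obtained by merging a sign sequence $\eps^V$ for $V$ with a sign sequence $\eps^W$ for $W$. A point $x\in\CC$ splits into $\lambda$ and $\mu$ according to the colours of $w$. We put
\[
f_w(x)=m\bigl(\pi(\lambda,\eps^V),\pi(\mu,\eps^W)^\vee\bigr).
\]
Theorem \ref{thm:basic} asserts that $f_w=F_w$.

Let $\CE_w$ be the $\BQ(z)$-span of the following functions on $\CC$, in the Hermitian and the skew-Hermitian case respectively:
\[
z^{\pm x_N+\sum\pm t_k},\qquad z^{\eps_1x_1+\sum\pm t_k}.
\]
The sums run over the couples, and the signs are chosen independently. Clearly $F_w\in\CE_w$. The aim of the section is the following result.

\begin{pro}\label{pro:shape}
If $w$ is not admissible, then $f_w=0$. If $w$ is admissible, then $f_w\in\CE_w$.
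\end{pro}

\subsection{An identity in the enveloping algebra}

Let $X_a,X^a$ be dual bases of $\Fg_\BC$ for the form $\frac12\tr_\bV(XY)$. Put
\[
\Omega=\sum X_a\otimes X^a\in\CU(\Fg_\BC)\otimes\End\bV,\qquad y=\Omega+\kappa,\qquad\kappa=n+\frac{1-\theta}2.
\]
The Casimir elements $C,C'$ of $\Fg,\Fg'$ are formed with the same bilinear form. On a pair of infinitesimal characters $(\lambda,\mu)$ they satisfy
\begin{equation}\label{eq:cas}
C-C'+\kappa^2=|\lambda|^2-|\mu|^2.
\end{equation}

Write $y$ in blocks for $\bV=\bE\oplus\bW$, and define
\[
y=\begin{pmatrix}y_E&\beta\\ \gamma&y'\end{pmatrix},\qquad S(u)=u-y_E-\beta(u-y')^{-1}\gamma,\qquad\Gamma(u)=JS(u).
\]
These are Laurent series in $u^{-1}$ with coefficients in $\CU(\Fg_\BC)^{G'}\otimes\End\bE$. The inverse $B(u)=S(u)^{-1}$ is the $\bE$-block of $(u-y)^{-1}$.

Suppose $\pi$ and $\pi'$ have infinitesimal characters $\lambda$ and $\mu$, up to signs of coordinates. Then $y$ acts on the finite-dimensional space
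\begin{equation}\label{eq:dec}
\CM=M(\pi\otimes\bV,\pi')=\CM_E\oplus\CM_W,
\end{equation}
where $\CM_E=M(\pi,\pi')\otimes\bE$ and $\CM_W=M(\pi,\pi'\otimes\bW)$. This action commutes with $L$. The series $S,\Gamma,B$ become rational functions with values in $\End\CM_E$.

On the summand of $\pi\otimes\bV$ with infinitesimal character $\lambda\pm\omega_i$, the operator $y$ has the single eigenvalue $\pm\lambda_i$. This follows by expressing $\Omega$ through Casimir elements. The diagonal action of $\Fg'$ on $\pi\otimes\bW\otimes\pi'$ vanishes on $\CM_W$, and $C'$ acts on $\bW$ by $2n-\theta=2\kappa-1$. Hence $y'$ acts on $\CM_W$ as minus the analogue of $y$ for $\pi'\otimes\bW$. So $y'$ has the eigenvalue $\mp\mu_j$ on the part where $\mu_j$ is replaced by $\mu_j\pm1$.

The polynomials $\chi(u)=\prod_i(u^2-\lambda_i^2)$ and $\chi'(u)=\prod_j(u^2-\mu_j^2)$ may be regarded as having coefficients in the centres $\CZ(\Fg_\BC)$ and $\CZ(\Fg'_\BC)$.

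\begin{lem}\label{lem:unit}
We have $\Gamma(u)\Gamma(-u)=-\chi(u)/\chi'(u)$.
\end{lem}

\begin{proof}
\textit{Step 1: the product is a scalar matrix.} On $\bV\otimes\bV$ we have $\sum X_a\otimes X^a=\sP-\sQ$. Here $\sP$ is the flip, and $\sQ$ is $2n+2$ times the projection onto the invariant line. Subscripts will indicate the copy of $\bV$. We have
\[
\sP\sQ=\sQ\sP=\theta\sQ,\quad(\Omega_1+\Omega_2)\sQ=\sQ(\Omega_1+\Omega_2)=0,\quad[\Omega_1,\Omega_2]=[\Omega_2,\sP-\sQ].
\]
Put $t=u+v+1$ and $t'=t-2n-2$. The matrix $A(u)=u-y$ satisfies the reflection equation
\[
(u-v-\sP)A_1(u)(t'+\sQ)A_2(v)=A_2(v)(t'+\sQ)A_1(u)(u-v-\sP).
\]
Indeed, by the first two relations the difference of the two sides is $(u-v)t'([\Omega_1,\Omega_2]-[\Omega_2,\sP-\sQ])$.

Invert both sides, using $(t'+\sQ)(t-\sQ)=tt'$, and take the $\bE\otimes\bE$-block. We obtain
\[
(u-v+\sP)B_1(u)(t-\sQ_E)B_2(v)=B_2(v)(t-\sQ_E)B_1(u)(u-v+\sP),
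\]
where $\sQ_E$ is the analogue of $\sQ$ for $\bE$. Since $\dim\bE=2$, we have $1-\sQ_E=J_1J_2\sP$. Thus
\[
t-\sQ_E=J_1(u+v+\sP)J_1=J_2(u+v+\sP)J_2.
\]
Multiply the equation on the right by $J_1J_2$. It then says that $K(u)=-uB(-u)J=J+O(u^{-1})$ satisfies
\[
(u-v-\sP)K_1(u)(u+v-\sP)K_2(v)=K_2(v)(u+v-\sP)K_1(u)(u-v-\sP).
\]
By \cite[Proposition 2.1]{MR}, for any such matrix $K(u)K(-u)$ is a scalar matrix, given by an even series whose coefficients commute with the entries of $K$. Hence $\Gamma(u)\Gamma(-u)=r(u)$ for an even series $r$ with commuting coefficients in $\CU(\Fg_\BC)^{G'}$.

\textit{Step 2: the first terms of $r$.} Since $J$ commutes with $y_E$,
\[
r(u)=-u^2+y_E^2+\beta\gamma+J\beta\gamma J+O(u^{-1}).
\]
Take half the trace over $\bE$. The term $\frac12\tr y_E^2$ is $\kappa^2$ plus the Casimir element of $\Fl$. For $X,Y$ orthogonal to $\Fg'+\Fl$, the $\bE$-block of $XY$ has trace $\frac12\tr_\bV(XY)$. So $\tr(\beta\gamma)$ is the part of $C$ that comes from $(\Fg'+\Fl)^\perp$. Therefore
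\begin{equation}\label{eq:r}
r(u)=-u^2+(C-C'+\kappa^2)+O(u^{-2}).
\end{equation}

\textit{Step 3: identification of $r$.} Let $\Delta(\lambda,\mu)$ be the product of all nonzero linear forms in the $\lambda_i^2,\mu_j^2$ with coefficients in $\{0,\pm1\}$. It is an element of $\CZ(\Fg_\BC)\CZ(\Fg'_\BC)$. It is nonzero, because the pairs $(\lambda,\mu)$ that occur in finite-dimensional branching are Zariski dense.

Let $\pi,\pi'$ be irreducible and finite-dimensional with $\Delta(\lambda,\mu)\neq0$. Use inner products invariant under compact forms of the groups. Then $y$ and $J$ are self-adjoint. For real $u$ the adjoint of $r(u)$ is $S(-u)JS(u)J=r(u)$. So the coefficients of $r$ are simultaneously diagonalizable on $M(\pi,\pi')$.

The function $S$ has at most simple poles, at the points $\pm\mu_j$. Likewise $B$ has at most simple poles, at the points $\pm\lambda_i$. Each joint eigenvalue of $r$ thus has the form
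\[
-\prod_i(u^2-\lambda_i^2)^{a_i}\prod_j(u^2-\mu_j^2)^{-b_j},\qquad a_i,b_j\in\{0,1,2\}.
\]
By \eqref{eq:cas} and \eqref{eq:r}, we have $\sum(a_i-1)\lambda_i^2=\sum(b_j-1)\mu_j^2$. Since $\Delta(\lambda,\mu)\neq0$, all $a_i$ and $b_j$ equal $1$.

Consequently the coefficients of $\Delta\cdot(\chi'r+\chi)$ annihilate every finite-dimensional representation of $G$, and so they vanish. As $\CU(\Fg_\BC)$ is a domain, $\chi'r+\chi=0$.
\end{proof}

\subsection{Equations of second order}

Fix $w$ and write $f=f_w$. Let $\mathbf 1_k$ be the $k$-th unit vector of $\BZ^N$. Put $x_0=\infty$ and $x_{N+1}=0$. We call $x_k-x_{k+1}$ the $k$-th \textit{gap} of $x$, for $1\leqslant k\leqslant N$.

\begin{lem}\label{lem:second}
There are $C_d\in\BQ(z)$ such that
\[
f(x)=\sum_{d\in\{\pm1\}^N}C_d\,z^{d\cdot x}\qquad\text{for all }x\in\CC.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:second}
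f(x+\mathbf 1_k)+f(x-\mathbf 1_k)=(z+z^{-1})f(x)\qquad\text{if }x_{k-1}>x_k>x_{k+1}.
\end{equation}
Put $a=x_k$, and suppose that the $k$-th letter is a $V$-letter. Then $\pm a$ is not an eigenvalue of $y'$. So $\Gamma$ is regular at $\pm a$, and the projection to $\CM_E$ identifies $\ker(\pm a-y)$ with $\ker\Gamma(\pm a)$. By (L2), this space has character $f(x\pm\mathbf 1_k)$.

By Lemma \ref{lem:unit}, $\Gamma(u)\Gamma(-u)=\Gamma(-u)\Gamma(u)=r(u)$ has a simple zero at $a$. Thus the image of $\Gamma(-a)$ lies in $\ker\Gamma(a)$. Conversely, if $\Gamma(a)v=0$, then differentiation gives $\Gamma(-a)\Gamma'(a)v=r'(a)v$. We get an exact sequence of $L$-modules
\[
0\to\ker\Gamma(-a)\to\CM_E\to\ker\Gamma(a)\to0,
\]
which proves \eqref{eq:second}.

For a $W$-letter, $B$ is regular at $\pm a$, and $(\pm a-y)^{-1}$ identifies $\ker B(\pm a)$ with $\ker(\pm a-y')$. The same argument applies to $\Gamma^{-1}=BJ$ and $r^{-1}$.

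Consider a cube $x+\{0,1\}^N$, where all gaps of $x$ are at least $3$. There is a unique combination $E$ of the $z^{d\cdot x}$ that agrees with $f$ on this cube. Since $E$ also satisfies \eqref{eq:second}, adjacent cubes give the same $E$. Hence a single $E$ agrees with $f$ whenever all gaps are at least $3$.

Suppose $f=E$ whenever the first $k$ gaps are at least $A$. Let the first $k-1$ gaps of $x$ be at least $2A+1$, and let $x_k$ vary in $[x_{k+1},x_{k-1}]$. Then $f=E$ at the two values $x_{k+1}+A$ and $x_{k+1}+A+1$. By \eqref{eq:second}, $f=E$ on the whole closed interval. Descending induction on $k$ gives $f=E$ on $\CC$.
\end{proof}

\subsection{Square integrability}

We recall some results on a unimodular real spherical space $Z$ with stabilizer algebra $\Fh$, from \cite[\S\S2, 4, 6]{KKSS}. Let $\Fp$ be a minimal parabolic subalgebra whose group has an open orbit through the base point. We only need the case where the stabilizer in that group is compact.

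There is then a Langlands decomposition $\Fp=\Fm+\Fa+\Fn$, given by the local structure theorem, with $\Fh\cap\Fp\subset\Fm$. The algebra $\Fh$ is the sum of $\Fh\cap\Fp$ and the graph of a linear map
\[
\psi:\bar\Fn\to(\Fm\ominus(\Fh\cap\Fp))+\Fa+\Fn.
\]
The compression cone is defined by the inequalities $\alpha+\alpha'\leqslant0$. Here $\alpha$ is a positive root, $\alpha'$ is a positive root or zero, and $\psi$ has a nonzero component from weight $-\alpha$ to weight $\alpha'$. The space $Z$ is \textit{wavefront} if this cone is the closed negative chamber $\Fa^-$.

In that case $Z$ is covered by finitely many sets $\Omega_0A^-z_i$ with $\Omega_0$ compact. The volume of a ball around $az_i$ is comparable to $a^{-2\rho}$. On these sets the generalized matrix coefficients of smooth vectors are bounded by a constant times $a^{\Lambda}(1+\|\log a\|)^k$, where $\Lambda$ is the exponent that governs the ordinary matrix coefficients (see also \cite[Theorem 3.2]{KSS}). For a discrete series, $\Lambda-\rho$ is negative on $\Fa^-\setminus\{0\}$. Thus, on a wavefront space, all generalized matrix coefficients of a discrete series are square integrable.

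\begin{lem}\label{lem:L2}
Let $\pi$ and $\tau$ be discrete series of $G$ and $G'$, and let $T\in\Hom_{G'}(\pi,\tau)$. For every $K$-finite $v\in\pi$, we have
\[
\int_{G'\backslash G}\|T(gv)\|^2\,dg<\infty.
\]
\end{lem}

\begin{proof}
By Schur orthogonality on $G'$, it suffices to show that the functions $g\mapsto\langle T(gv),v'\rangle$ lie in $L^2(G)$. They are generalized matrix coefficients on $Z=(G\times G')/\Delta G'\simeq G$. So we have to show that $Z$ is wavefront.

Choose a maximal sequence of orthogonal vectors $e_0=e,e_1,\dots,e_R$ with $\langle e_k,e_k\rangle=(-1)^k\delta$. Put $\xi_k=e_{k-1}+e_k$ and $V^k=\{e_0,\dots,e_{k-1}\}^\perp$. By maximality, $V^R$ is anisotropic. Hence $\xi_1,\xi_3,\dots$ define a maximal isotropic flag of $V$, and $\xi_2,\xi_4,\dots$ define one of $W$. Let $\Fp$ be the stabilizer of this pair of flags.

The line $\xi_k\BH$ has an open $\RU(V^k)$-orbit among the isotropic lines of $V^{k-1}$, with stabilizer $\RU(V^{k+1})$. Inductively, the pair of flags has an open $G'$-orbit, with compact stabilizer $\RU(V^{R+1})$.

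The simple roots are indexed by $1\leqslant k\leqslant R$. The parabolic subalgebra $\Fp_k$ of the $k$-th root $\alpha_k$ is obtained by omitting the subspace spanned by $\xi_k,\xi_{k-2},\dots$ from the flags. It is enough to show that a positive multiple of each $\alpha_k$ occurs among the forms $\alpha+\alpha'$. Suppose this fails for some $k$. Then $\psi$ maps the sum $\bar\Fn_k$ of the root spaces of $-\alpha_k$ and $-2\alpha_k$ into the nilradical of $\Fp_k$. So the image of $\Fh\cap\Fp_k$ in the Levi quotient of $\Fp_k$ is
\begin{equation}\label{eq:image}
(\Fh\cap\Fp)+\bar\Fn_k.
\end{equation}

If $k=R$, then $\Fh\cap\Fp_k$ is the Lie algebra of the compact group $\RU(V^R)$. Its image contains no nonzero nilpotent element, which is a contradiction.

Let $k<R$. Put $\zeta=\xi_{k+2}$ if $k\leqslant R-2$, and $\zeta=e_{R-1}-e_R$ if $k=R-1$. Then $\xi_{k+1}$ and $\zeta$ span a hyperbolic plane in $W$. Let $Y\in\Fg'$ act by $1$ on $\xi_{k+1}$, by $-1$ on $\zeta$, and by $0$ on the orthogonal complement of this plane.

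Note that $\langle\xi_i,\xi_{i'}\rangle\neq0$ only for $|i-i'|=1$. For $k\leqslant R-2$ we therefore have $Y\xi_k\in\xi_{k+2}\BH$ and $Y\xi_{k+3}\in\xi_{k+1}\BH$, and $Y$ kills the $\xi_i$ with $i<k$ or $i>k+3$. For $k=R-1$, the element $Y$ kills the $\xi_i$ with $i<k$. In both cases $Y\in\Fh\cap\Fp_k$. It acts by the real scalar $1$ on the graded piece spanned by $\xi_{k+1}$. No element of \eqref{eq:image} does so, and this is again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L2}]
Bounded intertwiners $\pi\to\tau$ restrict injectively to smooth vectors. This embeds the space of such intertwiners in $M(\pi,\tau^\vee)^*$. By Frobenius reciprocity for discrete series, its dimension is the multiplicity of $\pi$ in the unitary induction of $\tau$ to $G$. By Lemma \ref{lem:L2}, that multiplicity is at least $\dim M(\pi,\tau^\vee)$.
\end{proof}

\subsection{Equations of first order}

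Assume now that all gaps of $x$ are at least $2$. Put $\pi=\pi(\lambda,\eps^V)$, $\tau=\pi(\mu,\eps^W)$ and $\pi'=\tau^\vee$. By (L2), $\pi\otimes\bV$ is the direct sum of the inequivalent discrete series $\pi_\nu=\pi(\lambda+\nu,\eps^V)$, where $\nu$ runs over the weights of $\bV$.

Give $\pi\otimes\bV$ the product of the inner product of $\pi$ and the form $(\ ,\ )$. The $\pi_\nu$ are mutually orthogonal, and the form is definite on each of them.

\begin{lem}\label{lem:dirac}
The sign of the form on $\pi_\nu$ is the sign of $(\ ,\ )$ on the $\nu$-weight space of $\bV$. The same statement holds for $\tau\otimes\bW^*$.
\end{lem}

\begin{proof}
Let $K$ be the maximal compact subgroup that contains our Cartan subgroup. Let $\bV=\bV^+\oplus\bV^-$ be the $K$-stable decomposition into a positive and a negative part. If $\eta_\nu$ is the sign on $\pi_\nu$, then a comparison of signatures on $K$-types gives
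\[
\sum_\nu\eta_\nu\,\pi_\nu|_K=\pi|_K\otimes(\bV^+-\bV^-).
\]
Multiply by the difference of the half-spin modules. By \cite{AS}, this sends $\pi(\lambda,\eps^V)|_K$ to the character $a(\lambda)$ with infinitesimal character $\lambda$ of the spin cover of $K$, up to a sign that depends only on the positive system. So
\[
\sum_\nu\eta_\nu\,a(\lambda+\nu)=a(\lambda)(\ch\bV^+-\ch\bV^-).
\]
The $a(\lambda+\nu)$ are linearly independent, and the claim follows from the Weyl character formula. The proof for $\tau\otimes\bW^*$ is identical.
\end{proof}

For a $V$-letter at position $k$, let $\CM_k^\pm\subset\CM$ be the eigenspace of $y$ for $\pm x_k$. For a $W$-letter, let $\CM_k^\pm\subset\CM_W$ be the eigenspace of $y'$ for $\pm x_k$. In both cases the character of $\CM_k^\pm$ is
\[
f_k^\pm=f(x\pm c_k\mathbf 1_k).
\]

\begin{lem}\label{lem:form}
There is a non-degenerate $L$-invariant Hermitian form on $\CM$ with the following properties.
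\begin{enumerate}
\item The decomposition \eqref{eq:dec} is orthogonal. On $\CM_E$ the form is the product of a positive form on $M(\pi,\pi')$ and the form with matrix $J$ on $\bE$.
\item The operators $y$ and $y'$ are self-adjoint.
\item The form is definite of sign $\eps_k$ on $\CM_k^+$, and of sign $-\theta\eps_k$ on $\CM_k^-$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct the form on the dual space
\[
\CM^*=\Hom_{G'}(\pi\otimes\bV,\tau)=\Hom_{G'}(\pi,\tau\otimes\bV^*).
\]
For $K$-finite $v_1,v_2\in\pi$, we define $(T_1|T_2)$ by
\begin{equation}\label{eq:form}
\int_{G'\backslash G}(T_1gv_1,T_2gv_2)_{\tau\otimes\bV^*}\,dg=(T_1|T_2)\,(v_1,v_2)_\pi.
\end{equation}
The $G'$-module $\tau\otimes\bV^*$ is an orthogonal sum of discrete series, with a definite form on each. So the integral converges by Lemma \ref{lem:L2}. It is an invariant form on $\pi$, hence a multiple of the inner product. The form $(\ |\ )$ is $L$-invariant, since $L$ preserves the measure on $G'\backslash G$.

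The orthogonal decomposition of $\tau\otimes\bV^*$ gives (1) and the non-degeneracy. It also gives the orthogonality of the eigenspaces of $y'$. The eigenvalue $\pm\mu_j$ belongs to the summand of $\tau\otimes\bW^*$ with parameter $\mu\mp\omega_j$. By Lemma \ref{lem:dirac}, its sign is that of the weight $\pm\omega_j$ in $\bW$. By \eqref{eq:signs}, this proves (3) for the $W$-letters.

For the $V$-letters, choose an orthogonal basis $b_i$ of $\bV$ with $(b_i,b_i)=\pm1$. Compute the integrand of \eqref{eq:form} in the basis $gb_i$. The integral becomes
\[
\sum_i(b_i,b_i)\int_{G'\backslash G}\bigl(T_1g(v_1\otimes b_i),T_2g(v_2\otimes b_i)\bigr)_\tau\,dg.
\]
If $T_1$ and $T_2$ factor through different $\pi_\nu$, each term vanishes by Schur's lemma. This proves (2).

Let $T_1=T_2\neq0$ factor through the projection $p_\nu$ onto $\pi_\nu$. The integral defines a positive invariant form on $\pi_\nu$. So the sum is a positive multiple of
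\[
\eta_\nu\sum_i(b_i,b_i)\bigl(p_\nu(v_1\otimes b_i),v_2\otimes b_i\bigr)_{\pi\otimes\bV}=\eta_\nu\bigl((\tr_\bV p_\nu)v_1,v_2\bigr)_\pi,
\]
with $\eta_\nu$ as in the proof of Lemma \ref{lem:dirac}.

It remains to see that the partial trace $\tr_\bV p_\nu$ is positive. Let $\varpi$ be the product of the positive coroots. The central element $\tr_\bV y^k$ acts on the infinitesimal character $\lambda$ by
\[
\sum_\nu(\lambda\cdot\nu)^k\,\varpi(\lambda+\nu)/\varpi(\lambda).
\]
For finite-dimensional representations this follows from the Weyl dimension formula, and it extends to all regular $\lambda$ by Zariski density. Since $p_\nu$ is a polynomial in $y$, we get $\tr_\bV p_\nu=\varpi(\lambda+\nu)/\varpi(\lambda)>0$. Now (3) follows from Lemma \ref{lem:dirac} and \eqref{eq:signs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:shape}]
For an $L$-invariant Hermitian form, let $\sig$ be the character of a maximal positive $L$-submodule minus that of a maximal negative one. Let $u$ be real and different from all $\pm x_k$.

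Consider the Hermitian form $((u-y)\,\cdot\,|\,\cdot\,)$ on $\CM$. It is the orthogonal sum of its restriction to $\CM_W$, which is given by $u-y'$, and of a form isometric to $(S(u)\,\cdot\,|\,\cdot\,)$ on $\CM_E$. By Lemma \ref{lem:form}(1), the last form is given by the operator $\Gamma(u)$ with respect to a positive inner product. By Lemma \ref{lem:form}(3), we obtain
\[
\sig\Gamma(u)=\sum_{k=1}^Nh_k\bigl(\sgn(u-x_k)f_k^+-\theta\sgn(u+x_k)f_k^-\bigr).
\]
As $u\to\pm\infty$, we have $\Gamma(u)\sim uJ$, and the signature is $\pm(z-\theta z^{-1})f(x)$. Hence, for $x_j>u>x_{j+1}$,
\begin{align*}
\sig\Gamma(u)&=(z-\theta z^{-1})f(x)-2\sum_{k\leqslant j}h_kf_k^+,\\
\sig\Gamma(-u)&=-(z-\theta z^{-1})f(x)-2\theta\sum_{k\leqslant j}h_kf_k^-.
\end{align*}
On this interval $\Gamma(-u)=r(u)\Gamma(u)^{-1}$, and $r(u)$ has sign $(-1)^{j+1}$ by Lemma \ref{lem:unit}. So $\sig\Gamma(-u)=(-1)^{j+1}\sig\Gamma(u)$. For $1\leqslant j\leqslant N$ this says
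\begin{align}
\sum_{k\leqslant j}h_k(f_k^+-\theta f_k^-)&=(z-\theta z^{-1})f(x)&&(j\text{ odd}),\label{eq:odd}\\
\sum_{k\leqslant j}h_k(f_k^++\theta f_k^-)&=0&&(j\text{ even}).\label{eq:even}
\end{align}

Insert the expansion of Lemma \ref{lem:second}, and let $C_d\neq0$. The combination $f_k^++f_k^-$ multiplies the term $z^{d\cdot x}$ by $z+z^{-1}$. The combination $f_k^+-f_k^-$ multiplies it by $c_kd_k(z-z^{-1})$.

In the Hermitian case, \eqref{eq:odd} and \eqref{eq:even} become
\[
\sum_{k\leqslant j}h_k=1\quad(j\text{ odd}),\qquad\sum_{k\leqslant j}\eps_kd_k=0\quad(j\text{ even}).
\]
In the skew-Hermitian case they become
\[
\sum_{k\leqslant j}\eps_kd_k=1\quad(j\text{ odd}),\qquad\sum_{k\leqslant j}h_k=0\quad(j\text{ even}).
\]
The conditions on $h$ imply that $w$ is admissible. The conditions on $d$ say that $d_{k+1}=-\eps_k\eps_{k+1}d_k$ for every couple, and that $d_1=\eps_1$ in the skew-Hermitian case. Thus $z^{d\cdot x}\in\CE_w$.
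\end{proof}

\section{Proof for the basic case}\label{sec:basic}

In this section, we prove Theorem \ref{thm:basic}, in the form $f_w=F_w$, by induction on $n=\dim_\BH W$.

If $n=0$, then $G=L$, and $\pi(x_1,\eps_1)$ has character $[x_1]$ or $z^{\eps_1x_1}$, as required. Let $n\geqslant1$. By Proposition \ref{pro:shape}, the difference
\[
g_w=f_w-F_w
\]
vanishes for inadmissible $w$ and lies in $\CE_w$ for admissible $w$.

\subsection{Relations on the walls}

\begin{lem}\label{lem:rigid}
Let $g\in\CE_w$. Then $g=0$ in each of the following situations.
\begin{enumerate}
\item $g$ vanishes where $x_k=x_{k+1}>0$, and $(k,k+1)$ is a block, or a couple with opposite signs.
\item $g$ vanishes where $x_N=0$, and we are in the skew-Hermitian case.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the linear forms $t_k$ and the coordinate that lies in no couple. They involve disjoint sets of variables. In each of the listed situations, the equation of the wall is not in their span. So they remain linearly independent on the wall, and the exponentials that span $\CE_w$ do so as well.
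\end{proof}

Let $w'$ be obtained from $w$ by exchanging the letters at $k$ and $k+1$. If their colours differ, then $f_w=f_{w'}$ on the wall $x_k=x_{k+1}$, by definition. By Lemma \ref{lem:F}(1),
\begin{equation}\label{eq:wall1}
g_w=g_{w'}\qquad\text{on }x_k=x_{k+1}.
\end{equation}

Suppose they are $V$-letters of opposite signs, and let $x_k=x_{k+1}=a>0$. Apply (L3), Proposition \ref{pro:red}, and the induction hypothesis for $(W^-,V_0^-)$. With Lemma \ref{lem:F}(3), they give $f_w+f_{w'}=[2a]F_{\hat w}$. By Lemma \ref{lem:F}(2),
\begin{equation}\label{eq:wall2}
g_w+g_{w'}=0\qquad\text{on }x_k=x_{k+1}>0.
\end{equation}

Finally, in the skew-Hermitian case, the restriction of $g_w$ to $x_N=0$ does not depend on $\eps_N$. This follows from (L1) and the definition of $F_w$.

Each of the following \textit{moves} preserves admissibility. By these relations and Lemma \ref{lem:rigid}, each also preserves whether or not $g_w$ is zero.
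\begin{enumerate}
\item[(M1)] Exchange the letters of a block that contains a $V$-letter.
\item[(M2)] Exchange the letters of a couple with different colours and equal steps.
\item[(M3)] In the skew-Hermitian case, change the sign of the last letter.
\end{enumerate}

Call an admissible word \textit{terminal} if one of its couples consists of two $V$-letters of opposite signs. Exchanging these letters destroys admissibility, since at least one of the two positions lies in a block. So \eqref{eq:wall2} and Lemma \ref{lem:rigid} give $g_w=0$ for every terminal word $w$.

\subsection{Completion of the induction}

\begin{lem}
Unless $V$ is a positive definite Hermitian space, every admissible word can be moved to a terminal one.
\end{lem}

\begin{proof}
Divide the positions into $n+1$ consecutive \textit{units}. These are the $n$ blocks and the one position that lies in no block. Adjacent units are joined by a couple.

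Suppose that no terminal word can be reached. In every word that can be reached, two $V$-letters in adjacent units then have the same sign. Otherwise (M1) would bring them into a couple and produce a terminal word.

A block with two $V$-letters contains both signs. So an adjacent unit contains no $V$-letter. By (M1) we may arrange that the couple joining the two units has equal steps. Then (M2) leaves one $V$-letter in each of them. Repeating this, we reach a word in which no block has two $V$-letters.

There are $n+1$ $V$-letters, so each unit now contains exactly one. Hence all $V$-letters have the same sign. In the skew-Hermitian case the last letter is one of them, and (M3) gives a contradiction.

In the Hermitian case the first letter is a $V$-letter. The sum of all the steps is $(p+1-q)-(p-q)=1$, and each block contributes $0$. So the first letter has sign $+1$. All $V$-letters therefore have sign $+1$, and $V$ is positive definite.
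\end{proof}

It remains to treat a positive definite Hermitian space $V$. This is the classical case, and it also follows quickly from the above. All signs are $+1$. By (M1) we may assume that the colours of $w$ alternate, starting with a $V$-letter.

Exchanging the letters of any couple then gives an inadmissible word. So $f_w$ vanishes on each wall $t_k=0$. By (L1) it also vanishes on $x_N=0$. An element of $\CE_w$ with these zeros is $C(z)F_w$ for some $C(z)\in\BQ(z)$. The trivial representations correspond to
\[
x=(n+1,n,n,n-1,n-1,\dots,1,1),
\]
where $f_w=F_w=1$. Hence $C(z)=1$.

This proves Theorem \ref{thm:basic}, and with it Theorem \ref{thm:main}.\qed

\end{document}
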